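\documentclass[12pt,reqno]{amsart}

\title[Optimal plans by a greedy construction]
{A greedy construction and L\'eonard's characterization of optimal transport plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AB}{{A\times B}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Fb}{\overline{\Phi}}
\newcommand{\Fs}{\Phi^*}
\newcommand{\Las}{\Lambda^*}
\newcommand{\Pmn}{P(\mu,\nu)}
\newcommand{\Pcmn}{P(\mu,\nu,c)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$\ Proof of #1.}

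\begin{document}

\keywords{Optimal transport, Kantorovich duality, infinite costs, greedy algorithm}
\subjclass[2020]{49Q22, 49N15, 46N10}

\begin{abstract}
We give a short proof of L\'eonard's characterization of optimal
transport plans for a lower semicontinuous cost with values in
$[0,\infty]$. The Kantorovich dual equality is not assumed: it is
obtained by choosing points one at a time and expanding a square.
L\'eonard's explicit sufficient and necessary conditions each take
a few lines. The necessary condition is false as printed, because
of one constant. We prove the corrected statement and show by an
example that the correction cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Leo11}, C.~L\'eonard characterized the solutions of the
transport problem, for a cost which may be infinite, by a
saddle-point property. This is Theorem 4.6 of that paper (we use
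the numbering of the arXiv version). It comes with two explicit
companions, a sufficient condition and a necessary condition of
optimality. We prove the characterization in full (Theorem
\ref{thm-main}), the sufficient condition in full (Theorem
\ref{thm-suf}), and the necessary condition with an erroneous
constant corrected (Theorem \ref{thm-nec}). No result from the
theory of optimal transport is used.

\subsection*{The transport problem}

Throughout, $\mu$ and $\nu$ are Borel probability measures on
Polish spaces $A$ and $B$, and $c:\AB\to[0,\infty]$ is lower
semicontinuous. A \emph{plan} is a probability measure on $\AB$
with marginals $\mu$ and $\nu$, and it is \emph{finite} if it
integrates $c$. We write $\Pmn$ for the set of plans and $\Pcmn$
for the set of finite plans. An \emph{optimal} plan is a finite
plan which solves
\begin{equation}\label{MK}
 \textsl{minimize }\int c\,d\pi,\qquad \pi\in\Pmn. \tag{MK}
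\end{equation}
Let $C_Z$ be the space of bounded continuous functions on $Z$ and
put $f\oplus g(a,b)=f(a)+g(b)$. Kantorovich's dual problem is
\begin{equation}\label{K}
 \textsl{maximize }\int f\,d\mu+\int g\,d\nu,\qquad
 f\in C_A,\ g\in C_B,\ f\oplus g\le c. \tag{K}
\end{equation}
Integrating the constraint against a plan gives
$\sup\eqref{K}\le\inf\eqref{MK}$. Equality is classical, see
H.~Kellerer \cite{Kel84} or C.~Villani's book \cite[Thm.
5.10]{Vil09}.

The supremum need not be attained. W.~Schachermayer and
J.~Teichmann \cite{ST09} showed that a finite plan $\pi$ is
optimal if there are Borel functions $f,g$ with $f\oplus g\le c$
everywhere and $f\oplus g=c$ $\pi$-almost everywhere. The converse
holds for real-valued costs, but not in general
\cite{ST09,BGMS09,BS11}. L\'eonard's characterization therefore
replaces $f\oplus g$ by a linear form in a weak closure of the set
of continuous minorants of $c$. Its proof applies an abstract
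saddle-point theory, developed in the separate paper \cite{Leo10},
and then identifies the resulting primal linear forms with
measures. The necessary condition uses in addition
$\Gamma$-convergence, Ekeland's principle and the decomposition of
linear forms into regular and singular parts.

We shall see that the only real difficulty in these results is the
dual equality. The shortest proofs of this equality that we know
are of two kinds. D.~Edwards \cite{Edw10} treats bounded
continuous costs by the Hahn--Banach theorem and properties of
Radon measures, and then approximates a general cost. Others apply
the Fenchel--Moreau theorem to the optimal cost as a function of
the marginals: see G.~Bouchitt\'e \cite{Bou20} for compact spaces,
G.~Savar\'e and G.~Sodini \cite{SS22} for completely regular
spaces, and \cite{BLS12a} for a version in $L_1$. Both kinds rest
on the Hahn--Banach theorem in a space of functions or measures.

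\subsection*{What is proved here}

\begin{enumerate}[-]
\item Section \ref{sec-dual} proves the dual equality together
with the existence of an optimal plan. An explicit recursion and
one telescoping sum produce empirical measures whose marginals
tend to $\mu,\nu$ and whose costs are asymptotically at most
$\sup\eqref{K}$. The usual compactness argument for the existence
of optimal plans then ends the proof. There is no separation or
minimax theorem, no representation of linear forms by measures, no
$c$-conjugate, and no reduction to compact spaces or continuous
costs. Unlike \cite{Edw10,SS22}, we stay within Polish spaces,
which is the setting of \cite{Leo11}.
\item Section \ref{sec-main} deduces all three assertions of the
characterization. The only additional tool is the separation of a
point from a closed convex set in $\R^m$.
\item Sections \ref{sec-suf} and \ref{sec-nec} prove the two
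explicit conditions stated next. Neither uses Section
\ref{sec-main}.
\end{enumerate}

A function is \emph{$\mu$-measurable} if it agrees with a Borel
function outside a $\mu$-null Borel set. The sufficient condition
is \cite[Thm. 1.13]{Leo11}, except that we allow the exceptional
set to depend on $\gamma$.

\begin{theorem}\label{thm-suf}
Let $\pi$ be a finite plan. Suppose that a $\mu$-measurable
function $f$ and a $\nu$-measurable function $g$ satisfy
$f\oplus g=c$ $\pi$-a.e., and $f\oplus g\le c$ $\gamma$-a.e. for
every finite plan $\gamma$. Then $\pi$ is optimal.
\end{theorem}

Here $f$ and $g$ may take infinite values, a relation involving
$f\oplus g$ being understood to include that the sum is defined.
The necessary condition reads as follows.

\begin{theorem}\label{thm-nec}
Let $\pi$ be an optimal plan and $\epsilon>0$. There are
$u\in C_A$, $v\in C_B$, a bounded Borel function $\varphi$ on
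$\AB$, a Borel set $D\subset\AB$ and a constant $k\ge0$ such that
\begin{enumerate}
\item $\varphi=c$ outside $D$;
\item $\int_D(1+c)\,d\pi\le\epsilon$;
\item $-k\le\varphi\le c$ everywhere;
\item $-k\le u\oplus v\le c$ everywhere;
\item $\|\varphi-u\oplus v\|_{L_1(\pi+p)}\le\epsilon$ for every
probability measure $p$ on $\AB$;
\item $\int(c-u\oplus v)\,d\pi\le\epsilon$.
\end{enumerate}
Conversely, a finite plan with this property for all $\epsilon>0$
is optimal.
\end{theorem}

In \cite[Thm. 1.15]{Leo11}, which is quoted in \cite[Sect.
2]{BLS12b}, the lower bound in (3) and (4) is $-c/\epsilon$.
\emph{We do not prove that bound, because it is false}, even for
continuous real-valued costs $c\ge1$; see Subsection
\ref{sec-ctex}. The argument in \cite{Leo11} works under the
normalization $c\ge1$ and arrives at the lower bound $-kc$ for some
large $k$, without showing that $k\le1/\epsilon$. Theorem
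\ref{thm-nec} contains that statement, since $-kc\le-k$ when
$c\ge1$. In the other respects it is stronger than the printed
one. The same $u,v,\varphi,D$ serve for all $p$, the measure $p$
need not integrate $c$, items (1) and (3) hold everywhere, and the
extra item (6) makes the condition sufficient too.

\subsection*{Notation and standard facts}

We write $s\wedge t$ and $s\vee t$ for the minimum and the maximum,
and $\tau_n(t)=(-n)\vee(t\wedge n)$. Probability measures converge
\emph{narrowly} if their integrals of bounded continuous functions
converge. We use the following textbook facts on a Polish space
$Z$; for (F2) and (F3) see \cite[Ch. II, Sect. 6]{Par67}.
\begin{itemize}
\item[(F1)] A lower semicontinuous $h:Z\to[0,\infty]$ is the limit
of an increasing sequence of nonnegative functions in $C_Z$. Hence
$\rho\mapsto\int h\,d\rho$ is narrowly lower semicontinuous.
\item[(F2)] (Prokhorov) A set of probability measures on $Z$ is
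relatively compact for the narrow topology, which is metrizable,
if and only if it is tight.
\item[(F3)] There is a sequence of continuous functions
$f_j:Z\to[0,1]$ such that probability measures $\rho_n$ converge
narrowly to a probability measure $\rho$ as soon as
$\int f_j\,d\rho_n\to\int f_j\,d\rho$ for every $j$.
\end{itemize}

\section{The dual equality and the construction of an optimal plan}
\label{sec-dual}

\begin{theorem}\label{thm-dual}
We have $\inf\eqref{MK}=\sup\eqref{K}$ in $[0,\infty]$. If this
value is finite, there is an optimal plan.
\end{theorem}

The plan is built from unit masses placed one after another. Each
new point is chosen to make its cost small, up to a penalty for
worsening the error already made on the marginals.

\begin{proof}
Put $\kappa=\sup\eqref{K}$. Since $0\le\kappa\le\inf\eqref{MK}$,
it suffices to assume $\kappa<\infty$ and to find a plan of cost
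at most $\kappa$.

Take sequences $(f_j)$ on $A$ and $(g_j)$ on $B$ as in (F3), and
map $\AB$ into the Hilbert space $E=\ell^2\times\ell^2$ by
\[
 H(a,b)=\Big(2^{-j}\big(f_j(a)-\textstyle\int f_j\,d\mu\big),\
 2^{-j}\big(g_j(b)-\textstyle\int g_j\,d\nu\big)\Big)_{j\ge1}.
\]
Then $|H|\le1$. For $r\in E$ the series $\pair rH$ converges
uniformly, so it has the form $f\oplus g$ with $f\in C_A$,
$g\in C_B$ and $\int f\,d\mu=\int g\,d\nu=0$. If a real number $t$
satisfies $t\le c+\pair rH$ everywhere, then $t-\pair rH$ is
admissible in \eqref{K} and has value $t$, so that $t\le\kappa$.
In other words,
\begin{equation}\label{eq-inf}
 \inf_{z\in\AB}\big\{c(z)+\pair r{H(z)}\big\}\le\kappa,
 \qquad r\in E.
\end{equation}

Start from $r_0=0$. By \eqref{eq-inf} we can choose successively
$z_n\in\AB$ and $r_n\in E$ with
\[
 c(z_n)+\frac2{\sqrt n}\pair{r_{n-1}}{H(z_n)}
 \le\kappa+\frac1{\sqrt n},
 \qquad r_n=r_{n-1}+H(z_n).
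\]
As $|r_n|^2-|r_{n-1}|^2\le2\pair{r_{n-1}}{H(z_n)}+1$, this gives
\[
 c(z_n)+\frac{|r_n|^2-|r_{n-1}|^2}{\sqrt n}
 \le\kappa+\frac2{\sqrt n}.
\]
Sum over $n\le N$. The weights $1/\sqrt n$ decrease and $r_0=0$,
so the fractions on the left add up to at least $|r_N|^2/\sqrt N$.
Also $\sum_{n\le N}1/\sqrt n\le2\sqrt N$. Dividing by $N$, we find
that $\gamma_N=\frac1N\sum_{n\le N}\delta_{z_n}$ satisfies
\begin{equation}\label{eq-key}
 \int c\,d\gamma_N+\sqrt N\,\Big|\int H\,d\gamma_N\Big|^2
 \le\kappa+\frac4{\sqrt N}.
\end{equation}

Both terms on the left are nonnegative. Hence
$\int H\,d\gamma_N\to0$, and by (F3) the marginals of $\gamma_N$
converge to $\mu$ and $\nu$. By (F2) the two sequences of
marginals are tight. Therefore $(\gamma_N)$ is tight, and a
subsequence converges narrowly to some $\pi$. The marginals of
$\pi$ are $\mu$ and $\nu$, and $\int c\,d\pi\le\kappa$ by (F1) and
\eqref{eq-key}.
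\end{proof}

\begin{remark}
The statement on minimizing sequences in \cite[Thm. 3.2]{Leo11},
which we shall not need, is also elementary. It concerns the
topology defined by the continuous functions $h$ for which
$\epsilon_n:=\sup_{\{|h|\ge n\}}|h|/(1+c)$ tends to $0$. A
minimizing sequence of finite plans lies in some set
$\{\gamma\in\Pmn;\int c\,d\gamma\le M\}$, which is narrowly compact
by (F1) and (F2). On this set
$|\int(h-\tau_n(h))\,d\gamma|\le\epsilon_n(1+M)$, so
$\gamma\mapsto\int h\,d\gamma$ is narrowly continuous and the two
topologies agree. Thus the sequence is relatively compact for the
finer topology, and its cluster points are optimal by (F1).
\end{remark}

\section{The abstract characterization}\label{sec-main}

\subsection{The spaces and the statement}

We recall the objects of \cite{Leo11}. Let $\s=\{c<\infty\}$.
\begin{enumerate}[-]
\item $\UU$ is the space of restrictions to $\s$ of the functions
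in $C_\AB$, with the norm $\|u\|_c=\sup_\s|u|/(1\vee c)$. Its
subspace $\YY$ consists of the restrictions of the sums
$f\oplus g$, $f\in C_A$, $g\in C_B$.
\item $\LL$ and $\XX$ are the topological duals of $\UU$ and
$\YY$, and $T:\LL\to\XX$ is the restriction map.
\item $\LL^*$ and $\XX^*$ are the algebraic duals of $\LL$ and
$\XX$. For $\omega\in\XX^*$ we put
$T^*\omega=\omega\circ T\in\LL^*$; this form is written
$\omega_A\oplus\omega_B$ in \cite{Leo11}. Elements of $\UU$ and
$\YY$ act on $\LL$ and $\XX$ by evaluation, and $T^*y=y$ for
$y\in\YY$.
\item $\Gamma=\{u\in\UU;u\le c\}$, and $\Gb$ is its closure in
$\LL^*$ for $\sigma(\LL^*,\LL)$.
\end{enumerate}
In \cite{Leo11} the cost is normalized so that $c\ge1$, in which
case $1\vee c=c$, and the normed spaces are completed, which does
not change their duals. For $\ell\in\LL$, $x\in\XX$ and
$\xi\in\LL^*$, put
\begin{gather*}
 \Fs(\ell)=\sup_{u\in\Gamma}\pair u\ell,\qquad
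 \Las(x)=\sup_{y\in\Gamma\cap\YY}\pair yx,\\
 \Fb(\xi)=\sup_{\ell\in\LL}\{\pair\xi\ell-\Fs(\ell)\}.
\end{gather*}
Subdifferentials refer to the pairings $\pair{\LL^*}\LL$ and
$\pair{\XX^*}\XX$. For instance, $\omega\in\partial\Las(x_o)$
means that $\omega\in\XX^*$ and
\begin{equation}\label{eq-sub}
 \Las(x_o+x)\ge\Las(x_o)+\pair\omega x,\qquad x\in\XX.
\end{equation}

We write $(\mu,\nu)\in\XX$ when
$(f\oplus g)_{|\s}\mapsto\int f\,d\mu+\int g\,d\nu$ is a well
defined continuous form on $\YY$. In that case
$\Las(\mu,\nu)=\sup\eqref{K}$, since the constraint
$f\oplus g\le c$ is void outside $\s$. A finite plan $\gamma$ is
concentrated on $\s$ and integrates $1\vee c$. It is therefore an
element of $\LL$, and $T\gamma=(\mu,\nu)\in\XX$. The extended dual
problem is
\begin{equation}\label{Kb}
 \textsl{maximize }\pair\omega{(\mu,\nu)},\qquad
 \omega\in\XX^*,\ T^*\omega\in\Gb. \tag{$\overline{\mathrm K}$}
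\end{equation}

\begin{theorem}[{\cite[Thm. 4.6]{Leo11}}]\label{thm-main}\
\begin{enumerate}
\item Let $\pi\in\Pcmn$ and $\omega\in\XX^*$. Then $\pi$ solves
\eqref{MK} and $\omega$ solves \eqref{Kb} if and only if
\begin{equation}\label{eq-char}
 T^*\omega\in\Gb\quad\text{and}\quad
 \pair\omega{(\mu,\nu)}=\int c\,d\pi.
\end{equation}
\item If $(\mu,\nu)\in\XX$ and $\partial\Las(\mu,\nu)$ is not
empty, then such a pair of solutions exists in
$\Pcmn\times\XX^*$.
\item For $\pi\in\Pcmn$, $\omega\in\XX^*$ and $\eta=T^*\omega$,
each of the following is equivalent to \eqref{eq-char}:
\[
 \pi\in\partial\Fb(\eta);\qquad
 \eta\in\partial\Fs(\pi);\qquad
 \Fs(\pi)+\Fb(\eta)=\pair\eta\pi.
\]
\end{enumerate}
\end{theorem}

\subsection{The proof}

The two facts in the next lemma are standard and also appear in
\cite{Leo11}. We include their proofs.

\begin{lemma}\label{lem}\
\begin{enumerate}[(a)]
\item A form $\xi\in\LL^*$ belongs to $\Gb$ if and only if
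$\xi\le\Fs$ on $\LL$.
\item $\Fs(\gamma)=\int c\,d\gamma$ for every finite plan
$\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $\xi\le\Fs$ holds for $\xi\in\Gamma$ and passes to
the closure. If $\xi\notin\Gb$, the definition of the weak topology
provides $\ell_1,\dots,\ell_m\in\LL$ such that the point
$(\pair\xi{\ell_i})_{i\le m}$ lies outside the closure of the convex
set $\{(\pair u{\ell_i})_{i\le m};u\in\Gamma\}\subset\R^m$. A
strictly separating hyperplane gives a linear combination $\ell$ of
the $\ell_i$ with $\pair\xi\ell>\Fs(\ell)$. This is (a). Statement
(b) follows from (F1) and monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]\
\step{(1)} If $\omega$ is admissible in \eqref{Kb} and $\gamma$ is
a finite plan, Lemma \ref{lem} gives
\[
 \pair\omega{(\mu,\nu)}=\pair{T^*\omega}\gamma
 \le\Fs(\gamma)=\int c\,d\gamma.
\]
Moreover, a sum $f\oplus g$ which is admissible in \eqref{K} is
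admissible in \eqref{Kb}, with the same value. Thus
$\sup\eqref{K}\le\sup\eqref{Kb}\le\inf\eqref{MK}<\infty$, and the
three numbers are equal by Theorem \ref{thm-dual}. So $\pi$ and an
admissible $\omega$ are both optimal exactly when their values
coincide.

\step{(2)} Let $x_o=(\mu,\nu)$ and $\omega\in\partial\Las(x_o)$.
Taking $x=-x_o$ in \eqref{eq-sub}, we get
$\Las(x_o)\le\pair\omega{x_o}<\infty$. By Theorem \ref{thm-dual}
there is a finite plan $\pi$ of cost $\Las(x_o)$. As $\Las$ is
subadditive, \eqref{eq-sub} also gives $\omega\le\Las$ on $\XX$.
Hence $\pair\omega{x_o}=\Las(x_o)=\int c\,d\pi$ and
\[
 \pair{T^*\omega}\ell\le\Las(T\ell)\le\Fs(\ell),\qquad\ell\in\LL.
\]
By Lemma \ref{lem}(a), the pair $(\pi,\omega)$ satisfies
\eqref{eq-char}.

\step{(3)} Since $\Fs$ is positively homogeneous, Lemma
\ref{lem}(a) shows that $\Fb$ equals $0$ on $\Gb$ and $+\infty$
elsewhere. With Lemma \ref{lem}(b) and
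$\pair\eta\pi=\pair\omega{(\mu,\nu)}$, the third condition is
therefore \eqref{eq-char}. Lemma \ref{lem}(a) also gives
\[
 \Fs(\pi)=\sup_{\xi\in\Gb}\pair\xi\pi
 =\sup_{\xi\in\LL^*}\{\pair\xi\pi-\Fb(\xi)\}.
\]
The first condition says that $\eta$ attains this last supremum,
and the second says that $\pi$ attains the supremum which defines
$\Fb(\eta)$. Each of them is thus the same as the third.
\end{proof}

\section{The sufficient condition}\label{sec-suf}

The truncation below is due to Schachermayer and Teichmann
\cite{ST09}; see also \cite[Lemma 1.1]{BS11}. We only observe that
it needs no more than the hypotheses of Theorem \ref{thm-suf}. It
uses no duality and works for any Borel cost $c\ge0$.

\begin{proof}[Proof of Theorem \ref{thm-suf}]
The function $\tau_n$ is odd, nondecreasing and $1$-Lipschitz.
Hence $\tau_n(s)+\tau_n(t)=\tau_n(s)-\tau_n(-t)$ lies between $0$
and $s+t$ whenever this sum is defined. Put
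$w_n=\tau_n(f)\oplus\tau_n(g)$ and let $\gamma$ be a finite plan.
As $c\ge0$, we have $w_n\le c$ $\gamma$-a.e. As $f\oplus g=c$ is
nonnegative and finite $\pi$-a.e., we have $0\le w_n\to c$
$\pi$-a.e. Finally, $\tau_n(f)$ and $\tau_n(g)$ are bounded, so
$w_n$ has the same integral under all plans. By Fatou's lemma,
\[
 \int c\,d\pi\le\liminf_n\int w_n\,d\pi
 =\liminf_n\int w_n\,d\gamma\le\int c\,d\gamma.\qedhere
\]
\end{proof}

\section{The necessary condition}\label{sec-nec}

\subsection{The proof}

It is noted in \cite[Sect. 6.1]{Leo11} that a maximizing sequence
for \eqref{K} tends to $c$ in $L_1(\pi)$. That route is left there
because of the difficulty of passing to a limit outside a set of
full $\pi$-measure. No limit is needed: one term of the sequence
is enough.

\begin{proof}[Proof of Theorem \ref{thm-nec}]
By Theorem \ref{thm-dual} there are $u_n\in C_A$ and $v_n\in C_B$
such that $w_n=u_n\oplus v_n\le c$ and $\int(c-w_n)\,d\pi\to0$. Let
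$D_n=\{c>w_n+\epsilon/2\}$. Markov's inequality gives
$\pi(D_n)\to0$, and so $\int_{D_n}(1+c)\,d\pi\to0$ because $1+c$
is $\pi$-integrable. Fix $n$ so large that (2) and (6) hold with
$D=D_n$, $u=u_n$, $v=v_n$, and put
\[
 \varphi=c\wedge(w_n+\epsilon/2),\qquad k=\sup|w_n|.
\]
Then $\varphi=c$ outside $D$, which is (1). Next,
$-k\le w_n\le\varphi\le c$, which gives (3) and (4). Finally
$0\le\varphi-w_n\le\epsilon/2$, so $\varphi$ is bounded and (5)
holds, the mass of $\pi+p$ being $2$.

Conversely, (4) and (6) give
$\int c\,d\pi\le\int u\oplus v\,d\gamma+\epsilon
\le\int c\,d\gamma+\epsilon$ for every plan $\gamma$.
\end{proof}

\subsection{A counterexample to the printed lower bound}
\label{sec-ctex}

Take $A=[0,\infty)$, $B=\{0,1\}$, $\nu=\delta_1$, a probability
measure $\mu$ with finite mean, and
\[
 c(a,b)=\theta+ab,\qquad\theta\in\{0,1\}.
\]
The only plan is $\pi=\mu\otimes\delta_1$. It is finite, hence
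optimal. Suppose that $u,v,\varphi,D$ satisfy (1) $\pi$-almost
everywhere, (2), and (5) for some $p$, and that $w=u\oplus v$
satisfies
\begin{equation}\label{eq-k}
 -kc\le w\le c\quad\text{everywhere}
\end{equation}
for some $k\ge0$. According to \cite[Thm. 1.15]{Leo11}, this can
be achieved with $k=1/\epsilon$. Now \eqref{eq-k} implies
\[
 w(a,1)=w(a,0)+w(0,1)-w(0,0)\le(k+2)\theta,\qquad a\in A.
\]
Splitting the integral over $D$ and its complement, we obtain
\begin{equation}\label{eq-tail}
 \int\big(c-(k+2)\theta\big)^+\,d\pi
 \le\int_Dc\,d\pi+\int_{D^c}|\varphi-w|\,d\pi\le2\epsilon.
\end{equation}
This has three consequences.
\begin{enumerate}[-]
\item Let $\theta=1$ and $\mu((t,\infty))=(1+t)^{-3/2}$ for
$t\ge0$. The left side of \eqref{eq-tail} is
$\int_{k+1}^\infty(1+t)^{-3/2}\,dt=2(k+2)^{-1/2}$, so
$k\ge\epsilon^{-2}-2$. Hence $k=1/\epsilon$ fails for every
$\epsilon<1/2$, although $c$ is continuous, real-valued and at
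least $1$.
\item Let $\theta=1$ and $\mu=\delta_M$. Then \eqref{eq-tail}
gives $k\ge M-1-2\epsilon$. As $M$ is arbitrary, no function of
$\epsilon$ alone can replace $1/\epsilon$.
\item Let $\theta=0$ and $\mu=\delta_1$. Then \eqref{eq-tail}
reads $1\le2\epsilon$. So for a cost which vanishes somewhere and
$\epsilon<1/2$, the bound $-kc$ may fail for all $k$.
\end{enumerate}
Thus the constant in the lower bound must be allowed to depend on
the data, and the bound must not vanish with $c$. These are the
only two respects in which Theorem \ref{thm-nec} asserts less than
the printed statement.

\subsection*{Origin of the ideas}

Theorems \ref{thm-suf} and \ref{thm-main}, and the form of Theorem
\ref{thm-nec}, are L\'eonard's. The recursion of Section
\ref{sec-dual} adapts a known device. Controlling a sum of vectors
by expanding its squared norm is the argument of Blackwell's
approachability theorem \cite{Bla56}. Its use to match moments is
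called herding \cite{CWS10} and is a conditional gradient method
\cite{BLO12}. Adding a cost to the increment of the square is the
drift-plus-penalty method \cite{Nee10}. The closest scheme that we
know is that of Yurtsever, Fercoq, Locatello and Cevher
\cite{YFLC18}, which also has a quadratic penalty of weight
$\sqrt N$; they work on a compact subset of $\R^m$ and assume
strong duality. Marginal constraints are relaxed to moment
constraints in \cite{ACEL21}. What we add is the remark that
\eqref{eq-inf} bounds each step by the \emph{dual} value, so that
the recursion proves Kantorovich's equality directly for Polish
spaces and infinite costs. We have not seen this derivation
elsewhere.

\end{document}
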